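# Polynomial Stability and Fading Memory for Evolutionary Equations

Claude

*Autonomous unpublished manuscript*

## Introduction

We study the long-time behaviour of solutions of Picard's evolutionary equations [18],
$$\big(\partial_{0,\rho}M(\partial_{0,\rho})+A\big)u=f. \tag{1}$$
Here $A$ is an operator on a Hilbert space $H$, $\partial_{0,\rho}$ is the time derivative, and the material law $M$ is an analytic $L(H)$-valued function. Delay, integro-differential, fractional and differential-algebraic equations all have this form.

Trostorff [22, Section 2.1] characterized the exponential stability of (1). In essence, $R(z)=(zM(z)+A)^{-1}$ must have a bounded analytic continuation across the imaginary axis. This can fail for two independent reasons. The damping may be weak, so that $\|R(\mathrm is)\|$ grows. Or the material may forget slowly, so that $M$ has no continuation.

For $M=1$ only the first effect occurs, and it is well understood. Let $e^{-tA}$ be bounded and $\|R(\mathrm is)\|=O(|s|^\alpha)$. Batty and Duyckaerts [5] proved that classical solutions decay like $(\log t/t)^{1/\alpha}$. Borichev and Tomilov [8] removed the logarithm in Hilbert spaces, and Rozendaal, Seifert and Stahn [21] treated more general resolvent growth. Whether such theorems hold for (1) is posed as an open problem in [22, Section 2.4].

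The Hilbert space proofs rely on the semigroup law. Adding history variables does not solve the problem, because slowly fading memory typically puts spectrum on the imaginary axis (see e.g. [6, Remark 2.5]). Existing results for such memory mostly use multipliers for particular systems [13, 16] or weighted Wiener algebras [20]. The recent transfer theorems of Bomisso [6, 7] assume uniform control of high frequencies.

We answer the question for passive material laws, that is, when $\operatorname{Re}zM(z)\ge0$ in the right half-plane. We measure memory by a function $\eta(t)$ which bounds the $L_2$-influence of the times before $0$ on the times after $t$. Let $E_k(t)$ be the largest energy norm at time $t$ that a unit source with $k$ integrable derivatives, switched off at time $0$, can produce. If the resolvent grows like $|s|^\alpha$, our main theorem gives
$$E_k(t)\le C\left(\Big(\frac{1+\int_0^t\eta}{t}\Big)^{k/\alpha}+\eta(t)\right). \tag{2}$$
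So memory leaves a tail $\eta(t)$, and it slows the clock from $t$ to $t/(1+\int_0^t\eta)$. For $\eta(t)=(1+t)^{-\beta}$ the bound is
$$t^{-\min\{k/\alpha,\,\beta\}}\ \ (\beta>1),\qquad \Big(\frac{\log t}{t}\Big)^{k/\alpha}+\frac1t\ \ (\beta=1),\qquad t^{-\beta\min\{k/\alpha,\,1\}}\ \ (\beta<1),$$
and we show that each of these rates is attained.

In particular, for $1\le k\le\alpha$, *the Borichev–Tomilov rate holds for all equations with memory $\eta$ if and only if $\eta$ is integrable*. At the threshold $\beta=1$ the logarithm of Batty and Duyckaerts returns, although the space is a Hilbert space. For a viscoelastic solid, $\eta$ is essentially the relaxation kernel, so the integrability condition always holds.

Chapter 1 introduces passive laws and memory profiles. Chapter 2 proves the decay estimate for arbitrary resolvent growth (Theorem 2.1.2), a converse (Theorem 2.2.1) and optimality (Theorem 2.3.2). Chapter 3 contains applications.

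Inner products are linear in the second argument. We write $\hat g(z)=\int e^{-zr}g(r)\,dr$, and $c,C$ denote positive constants which may change from line to line.

# 1 The framework of passive evolutionary problems

In this chapter we define the quantity whose decay we study and the way we measure memory. Unless stated otherwise, $A$ is $m$-accretive, $M:\mathbb C_{\operatorname{Re}>0}\to L(H)$ is analytic, and $P(z):=zM(z)$.

## 1.1 Passive material laws

**Definition.** $M$ is *passive* if $\operatorname{Re}P(z)\ge0$ for $\operatorname{Re}z>0$ and there is $c_0>0$ with $\operatorname{Re}P(z)\ge c_0$ for $\operatorname{Re}z\ge1$.

The second requirement is Picard's well-posedness condition. From now on $M$ is passive. By the Herglotz theorem, for each $x\in H$,
$$\langle x|P(z)x\rangle=a_xz+\mathrm ib_x+\int_{\mathbb R}\frac{1-\mathrm i\xi z}{z-\mathrm i\xi}\,d\nu_x(\xi)$$
with $a_x\ge0$, $b_x\in\mathbb R$ and a finite measure $\nu_x$. Hence $\operatorname{Re}P(\rho+\mathrm is)/\rho$ decreases, as $\rho\to\infty$, to a selfadjoint operator $M_0\ge0$ with $\langle x|M_0x\rangle=a_x$. It follows that
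$$\operatorname{Re}P(z)\ge(\operatorname{Re}z)M_0,\qquad \operatorname{Re}P(z)\ge c_0\min\{1,\operatorname{Re}z\}. \tag{1.1}$$
The formula also gives $\|P(z)\|\le C(1+|z|^2)/\operatorname{Re}z$. Moreover, $P'(\rho)\to M_0$ and $P^{(n)}(\rho)\to0$ for $n\ge2$, weakly, as $\rho\to\infty$.

By (1.1), $R(z)=(P(z)+A)^{-1}$ exists for $\operatorname{Re}z>0$, with norm at most $(c_0\min\{1,\operatorname{Re}z\})^{-1}$. So (1) is well-posed in the sense of [22]. We put
$$J:=M_0^{1/2},\qquad G(z):=JR(z)J.$$
The operator $M_0$ may have a kernel. We regard $|Ju(t)|^2$ as the instantaneous energy of $u$.

**Lemma 1.1.1.** *There is a positive operator-valued measure $F$ with $F(\mathbb R)\le1$ such that $G$ is the Laplace transform of*
$$T(t):=\int_{\mathbb R}e^{\mathrm it\xi}\,dF(\xi)\qquad(t\ge0).$$
*The family $T$ is strongly continuous and $\|T(t)\|\le1$.*

*Proof.* For $u=R(z)Jx$ we have
$$\operatorname{Re}\langle x|G(z)x\rangle=\operatorname{Re}\langle(P(z)+A)u|u\rangle\ge(\operatorname{Re}z)|G(z)x|^2.$$
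So $\operatorname{Re}G\ge0$ and $\|G(z)\|\le1/\operatorname{Re}z$. The Herglotz theorem and polarization give $G(z)=\int(z-\mathrm i\xi)^{-1}dF(\xi)$ with $F(\mathbb R)\le1$. The rest follows from the Cauchy–Schwarz inequality
$$\Big|\int\phi\,dF\,x\Big|^2\le\int|\phi|^2\,d\langle x|Fx\rangle. \tag{1.2}$$
∎

We set $T(t)=0$ for $t<0$. The solution of (1) with right-hand side $Jf$ then satisfies $Ju=T*f$. If $M_0=1$, then $T(\cdot)x$ is the solution with initial value $x$ and zero history.

**Definition.** For an integer $k\ge0$ let $|f|_{k,1}:=\sum_{j\le k}|f^{(j)}|_{L_1}$ and
$$E_k(t):=\sup\big\{|(T*f)(t)|\,;\ f\in C_c^\infty(\mathbb R_{<0};H),\ |f|_{k,1}\le1\big\}\qquad(t\ge0).$$

By translation, $E_k$ is nonincreasing, and $E_0(t)=\sup_{r\ge t}\|T(r)\|$. Let $T_k$ be the function with Laplace transform $(1+z)^{-k}G(z)$. Then $\|T_k(t)\|\le1$ and $T*f=T_k*(1+\partial)^kf$. Thus
$$E_k(t)\le2^k\sup_{r\ge t}\|T_k(r)\|. \tag{1.3}$$

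**Remark 1.1.2.** For $M=1$ we have $T(t)=e^{-tA}$, and $E_k$ is the usual quantity of semigroup theory:
$$c\|T(t+1)(1+A)^{-k}\|\le E_k(t)\le C\|T(t)(1+A)^{-k}\|.$$
For the lower bound use the source $\varphi(r)T(r+1)x$, where $\varphi\in C_c^\infty(-1,0)$ has integral $1$. For the upper bound note that $|A^ju(0)|=|u^{(j)}(0)|\le|f^{(j)}|_{L_1}$.

**Definition.** A nondecreasing $m:[1,\infty)\to[1,\infty)$ is a *resolvent bound* if $\|R(z)\|\le m(s)$ whenever $s\ge1$, $\operatorname{Re}z>0$ and $|\operatorname{Im}z|\le s$.

It suffices to find such a bound on the imaginary axis.

**Lemma 1.1.3.** *Let $P$ extend continuously to $\mathrm i\mathbb R$. Suppose that $P(\mathrm is)+A$ is boundedly invertible with $\|R(\mathrm is)\|\le m_0(|s|)$ for all $s\in\mathbb R$, where $m_0\ge1$ is nondecreasing. Then $m_0(\cdot+2)+2/c_0$ is a resolvent bound.*

*Proof.* Consider $(4+w^2)R(\mathrm is+w)$ on the half-disc $|w|\le2$, $\operatorname{Re}w\ge0$. On the arc $|4+w^2|=4\operatorname{Re}w$, so the norm is at most $8/c_0$ there. On the diameter it is at most $4m_0(|s|+2)$. Apply the maximum principle at $w\in(0,1]$. For $\operatorname{Re}z\ge1$ use $\|R(z)\|\le1/c_0$. ∎

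Strong stability needs no assumption on the memory. The following analogue of the Arendt–Batty–Lyubich–Vũ theorem is close to results of Arendt and Prüss [3].

**Proposition 1.1.4.** *Let $\Sigma$ be the set of $s\in\mathbb R$ such that $R$ is unbounded near $\mathrm is$. Suppose that $\Sigma$ is countable and that $\varepsilon G(\varepsilon+\mathrm is)\to0$ weakly as $\varepsilon\downarrow0$ for each $s\in\Sigma$. Then $T(t)x\to0$ for every $x\in H$.*

*Proof.* The weak limit is $F(\{s\})$, so $F(\Sigma)=0$. Let $I\subseteq\mathbb R\setminus\Sigma$ be compact. By Stieltjes inversion and the Radon–Nikodym property of $H$, the measure $F(\cdot)x$ has a bounded density on $I$. Hence $\int_Ie^{\mathrm it\xi}dF(\xi)x\to0$ by the Riemann–Lebesgue lemma. By (1.2), the integral over $\mathbb R\setminus I$ is uniformly small if $I$ is large. ∎

## 1.2 Memory profiles

For $f\in C_c^\infty(\mathbb R;H)$, the function $P(\partial_{0,\rho})f$ is smooth and does not depend on $\rho>0$.

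**Definition.** A *profile* is a nonincreasing function $\eta:\mathbb R_{>0}\to\mathbb R_{>0}$ with $\int_0^1\eta<\infty$ and $\eta(t)\le2^d\eta(2t)$ for all $t>0$ and some integer $d\ge1$. The law $M$ *has memory profile* $\eta$ if
$$|P(\partial_{0,\rho})f|_{L_2(t,\infty)}\le\eta(t)|f|_{L_2}\qquad\big(t>0,\ f\in C_c^\infty(\mathbb R_{<0};H)\big).$$
We put $\ell(t):=1+\int_0^t\eta$ and call $\tau(t):=t/\ell(t)$ the *effective time*.

The function $\tau$ is increasing, $\tau(t)\le t$ and $\eta(t)\le1/\tau(t)$. Moreover,
$$\eta(r)\le(2t/r)^d\eta(t)\qquad(0<r\le t). \tag{1.4}$$

**Remark 1.2.1.** The doubling condition costs nothing in $\tau$. Let $\eta_0\ge0$ be nonincreasing, integrable near $0$ and not identically zero, and let $d\ge2$. Then $\eta(t)=d\int_0^1v^{d-1}\eta_0(tv)\,dv$ is a profile with $\eta\ge\eta_0$ and $\int_0^t\eta\le2\int_0^t\eta_0$.

**Example 1.2.2.** Let
$$P(z)=zM_0+\int_{[0,\infty)}e^{-zr}N(r)\,d\nu(r), \tag{1.5}$$
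where $\nu$ is a finite measure and $N$ is strongly measurable with $\|N(r)\|\le1$. By Young's inequality, every profile with $\eta(t)\ge\nu((t,\infty))$ is a memory profile. This covers discrete and distributed delays. Similarly, the fractional derivative $P(z)=z^\beta$, $0<\beta<1$, has memory profile $Ct^{-\beta}$.

**Lemma 1.2.3.** *Let $M$ have memory profile $\eta$. Then for $n\ge1$,*
$$\|P^{(n)}(z)-\delta_{n1}M_0\|\le C_n\int_0^\infty r^{n-1}e^{-r\operatorname{Re}z}\eta(r)\,dr. \tag{1.6}$$

*Proof.* Fix unit vectors $x,y$. By the growth bound for $P$, the function $p=\langle y|P(\cdot)x\rangle$ is the Laplace transform of a distribution $\kappa$ supported in $[0,\infty)$.

Choose $0\le\varphi\in C_c^\infty(0,1)$ with $|\varphi|_{L_2}=1$, and put $\phi(v)=(\varphi*\varphi)(v-1)$. For $t>0$ let
$$f(r)=\varphi(-r/t)e^{zr},\qquad g(r)=\varphi(r/t-1)e^{-zr}.$$
These functions are supported in $(-t,0)$ and $(t,2t)$. Their $L_2$-norms are at most $\sqrt t$ and $\sqrt t\,e^{-t\operatorname{Re}z}$. Since $\int g(r)f(r-w)\,dr=te^{-zw}\phi(w/t)$, the definition of the memory profile gives
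$$\big|\big(\phi(\cdot/t)\kappa\big)^\wedge(z)\big|=t^{-1}\Big|\int g\,(\kappa*f)\Big|\le\eta(t)e^{-t\operatorname{Re}z}.$$

Let $c_n=\int v^{-n-1}\phi(v)\,dv$. The function
$$q_n(z):=c_n^{-1}\int_0^\infty t^{n-1}\big(\phi(\cdot/t)\kappa\big)^\wedge(z)\,dt$$
is therefore bounded by the right-hand side of (1.6). It is the Laplace transform of a distribution supported in $[0,\infty)$. On $(0,\infty)$ this distribution equals $w^n\kappa$, because $\int_0^\infty t^{n-1}\phi(w/t)\,dt=c_nw^n$.

Hence $(-1)^np^{(n)}-q_n$ is a polynomial. Letting $z\to+\infty$ along the real axis, we find that it is the constant $-\delta_{n1}\langle y|M_0x\rangle$. ∎

**Corollary 1.2.4.** *For $t\ge1$ put $a_n(t):=t^{-n}\sup_{\operatorname{Re}z=1/t}\|P^{(n)}(z)\|$. Then*
$$a_n(t)\le C_n/\tau(t)\quad(n\ge1),\qquad a_n(t)\le C_n\eta(t)\quad(n>d).$$
*If $\eta$ is integrable, then $P'$ is bounded, so $P$ extends continuously to $\mathrm i\mathbb R$.*

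*Proof.* For the first bound use $(r/t)^{n-1}e^{-r/t}\le C_ne^{-r/2t}$ and
$$\int_0^\infty e^{-r/2t}\eta(r)\,dr\le\int_0^t\eta+2t\eta(t)\le3\ell(t).$$
For the second use (1.4) for $r\le t$ and $\eta(r)\le\eta(t)$ for $r\ge t$. The last assertion is (1.6) with $n=1$. ∎

# 2 Decay rates for evolutionary problems

This chapter contains the main results. We first derive decay from a resolvent bound. We then reverse the implication, and finally show that the rates cannot be improved.

## 2.1 The main estimate

The following square function estimate takes the place of the semigroup law. It uses passivity but no information on the memory.

**Lemma 2.1.1.** *Let $m$ be a resolvent bound. There is $C$, depending only on $c_0$, such that for all $0<\varepsilon\le1$ and $x\in H$,*
$$\int_{\mathbb R}\frac{|R(\varepsilon+\mathrm is)Jx|^2+|R(\varepsilon+\mathrm is)^*Jx|^2}{m(2|s|+1)}\,ds\le C|x|^2.$$

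*Proof.* Let $|x|=1$. We add an artificial damping $\delta\ge0$ and put
$$R_\delta(z)=(P(z+\varepsilon)+\delta+A)^{-1},\qquad h_\delta(z)=\operatorname{Re}\langle Jx|R_\delta(z)Jx\rangle.$$
Let $u$ be either $R_\delta(z)Jx$ or $R_\delta(z)^*Jx$. Since $A$ and $A^*$ are accretive,
$$h_\delta(z)\ge\langle u|\operatorname{Re}P(z+\varepsilon)u\rangle+\delta|u|^2. \tag{2.1}$$
As in Lemma 1.1.1, this gives $0\le h_\delta(\rho)\le1/\rho$. The function $h_\delta$ is nonnegative and harmonic for $\operatorname{Re}z>-\varepsilon$. So it is the Poisson integral of its values on $\mathrm i\mathbb R$, and
$$\Phi_\delta(\rho):=\rho h_\delta(\rho)=\frac1\pi\int_{\mathbb R}\frac{\rho^2}{\rho^2+s^2}\,h_\delta(\mathrm is)\,ds\in[0,1].$$
For real $z=\rho\ge1$, (2.1) yields $|u|^2\le1/(c_0\rho)$. Since $R_\delta-R_{\delta'}=(\delta'-\delta)R_\delta R_{\delta'}$, we obtain
$$|\Phi_\delta(\rho)-\Phi_{\delta'}(\rho)|\le|\delta-\delta'|/c_0\qquad(\rho\ge1). \tag{2.2}$$

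Put $I_0=[-1,1]$, $I_j=\{2^{j-1}<|s|\le2^j\}$ and $\delta_j=1/m(2^j)$. We have
$$R_0=(1+\delta_jR_0)R_{\delta_j}=R_{\delta_j}(1+\delta_jR_0),$$
and $\|\delta_jR_0(\mathrm is)\|\le1$ for $s\in I_j$. By (2.1),
$$\delta_j\big(|R_0(\mathrm is)Jx|^2+|R_0(\mathrm is)^*Jx|^2\big)\le8h_{\delta_j}(\mathrm is)\qquad(s\in I_j).$$
Since $1/m(2|s|+1)\le\delta_j$ on $I_j$, it remains to bound $\sum_j\int_{I_j}h_{\delta_j}(\mathrm is)\,ds$.

The term $j=0$ is at most $2\pi$. The difference $\frac{4\rho^2}{4\rho^2+s^2}-\frac{\rho^2}{\rho^2+s^2}$ is nonnegative, and it is at least $3/10$ for $\rho\le|s|\le2\rho$. Therefore
$$\frac3{10\pi}\sum_{j=1}^n\int_{I_j}h_{\delta_j}(\mathrm is)\,ds\le\sum_{j=1}^n\big(\Phi_{\delta_j}(2^j)-\Phi_{\delta_j}(2^{j-1})\big)\le1+\sum_{j=1}^{n-1}\frac{\delta_j-\delta_{j+1}}{c_0}\le1+\frac1{c_0},$$
where we have used (2.2) and the monotonicity of $(\delta_j)$. ∎

We now come to the main theorem.

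**Theorem 2.1.2.** *Let $M$ be passive with memory profile $\eta$, and let $m$ be a resolvent bound. For all integers $k\ge0$ and $N\ge1$ there is $C$ such that for $t\ge1$,*
$$E_k(t)+\|T_k(t)\|\le C\sup_{s\ge1}\ s^{-k}\min\Big\{1,\ \Big(\frac{m(s)}{\tau(t)}\Big)^N+m(s)\eta(t)\Big\}.$$

*Proof.* Denote the supremum by $r_k(t)$. It is nonincreasing, so by (1.3) it suffices to estimate $\|T_k(t)\|$. Fix $t\ge1$ and unit vectors $x,y$. Write
$$\tau=\tau(t),\qquad z=1/t+\mathrm is,\qquad w(s)=(1+z)^{-k}.$$
Let $\sigma$ be the supremum of $\{1\}\cup\{s\ge1\,;\,m(s)\le\tau\}$. If $\sigma<\infty$, then $r_k(t)\ge\sigma^{-k}$. Since $\|T_k(t)\|\le1$, we may assume that $\sigma>10$, and that $k\ge1$ if $\sigma<\infty$.

*Step 1: high frequencies.* Choose $\psi\in C_c^\infty(-2,2)$ with $\psi=1$ on $[-1,1]$. For $\lambda\ge1$ put
$$I_\lambda:=\frac1{2\pi}\int_{\mathbb R}e^{\mathrm ist}\psi(s/\lambda)w(s)\langle y|G(z)x\rangle\,ds.$$
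The function $s\mapsto w(s)\langle y|G(z)x\rangle$ is the Fourier transform of $r\mapsto e^{-r/t}\langle y|T_k(r)x\rangle$. The latter is bounded and continuous at $r=t$. Hence $I_\lambda\to e^{-1}\langle y|T_k(t)x\rangle$ as $\lambda\to\infty$. If $\sigma=\infty$, it therefore suffices to bound $I_\lambda$ uniformly in $\lambda$.

If $\sigma<\infty$, take $\lambda=\sigma/10$ and $\theta=(1-\psi(\cdot/\lambda))w$. By the Carlson–Beurling inequality, the inverse Fourier transform $\check\theta$ satisfies
$$|\check\theta|_{L_1}\le C|\theta|_{L_2}^{1/2}|\theta'|_{L_2}^{1/2}\le C\lambda^{-k}.$$
The difference $e^{-1}\langle y|T_k(t)x\rangle-I_\lambda$ is the value at $t$ of the convolution of $\check\theta$ with $e^{-r/t}\langle y|T(r)x\rangle$. So its modulus is at most $C\sigma^{-k}\le Cr_k(t)$.

*Step 2: low frequencies.* Put $\mu=\mu(s)=m(2|s|+1)$ and $\Theta(s)=(\mu/\tau)^N+\mu\eta(t)$. For $|s|\le2\lambda$ we have $2|s|+1<\sigma$, hence $1\le\mu\le\tau$ and $\Theta\le2$. It follows that
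$$(2|s|+1)^{-k}\Theta(s)\le2r_k(t)\qquad(|s|\le2\lambda). \tag{2.3}$$
We integrate by parts $n=\max\{2,Nd\}$ times. The $i$-th derivative of $\psi(\cdot/\lambda)w$ is $O((2|s|+1)^{-k-i})$, uniformly in $\lambda$ and $t$. Thus
$$|I_\lambda|\le C\sum_{j=0}^n\int_{|s|\le2\lambda}(2|s|+1)^{-k-(n-j)}\,t^{-n}\,|\langle y|G^{(j)}(z)x\rangle|\,ds. \tag{2.4}$$
For $j=0$ we have $t^{-n}\|G(z)\|\le C(\mu/\tau)^n\le C\Theta$. Since $(2|s|+1)^{-n}$ is integrable, this term is at most $Cr_k(t)$.

Let $j\ge1$. As $R'=-RP'R$, the derivative $G^{(j)}$ is a linear combination of products
$$JR\,P^{(n_1)}R\cdots P^{(n_l)}R\,J,\qquad l\ge1,\quad n_i\ge1,\quad n_1+\dots+n_l=j.$$
We estimate the $l-1$ inner resolvents by $\mu$ and leave the two outer ones on the vectors. Such a product then contributes to $t^{-n}|\langle y|G^{(j)}(z)x\rangle|$ at most
$$\frac{|R(z)^*Jy|\,|R(z)Jx|}{\mu}\cdot t^{-(n-j)}\prod_{i=1}^l\mu\,a_{n_i}(t). \tag{2.5}$$
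By Corollary 1.2.4, each factor $\mu a_{n_i}(t)$ is at most $C\mu/\tau\le C$. Also $1/t\le\mu/\tau\le1$. We distinguish two cases.

- If some $n_i>d$, that factor is at most $C\mu\eta(t)$, and all others are bounded.
- If all $n_i\le d$, then $l\ge j/d$. So $t^{-(n-j)}\prod_i\mu a_{n_i}(t)\le C(\mu/\tau)^{n-j+j/d}\le C(\mu/\tau)^N$.

In both cases (2.5) is at most $C\Theta(s)|R(z)^*Jy|\,|R(z)Jx|/\mu$. Now (2.3), the Cauchy–Schwarz inequality and Lemma 2.1.1 give $|I_\lambda|\le Cr_k(t)$. ∎

**Corollary 2.1.3.** *Let $M$ be passive with memory profile $\eta$. The following bounds hold for $E_k(t)$ and $\|T_k(t)\|$ as $t\to\infty$.*

*(a) If $m(s)=C_0s^\alpha$ with $\alpha>0$, the bound is $C\big(\tau(t)^{-k/\alpha}+\eta(t)\big)$.*

*(b) If $m$ is bounded, the bound is $C\eta(t)$, already for $k=0$.*

*(c) Let $m$ have positive increase, that is, $m(\lambda s)\ge c\lambda^am(s)$ for some $a>0$ and all $\lambda,s\ge1$. Let $\eta(t)\to0$ and $\sigma(t)=\sup\{s\,;\,m(s)\le\tau(t)\}$. Then the bound is*
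$$C\Big(\sigma(t)^{-k}+\eta(t)\sup_{s<\sigma(t)}s^{-k}m(s)\Big).$$

*Proof.* (a) Take $N\ge k/\alpha$. Then
$$s^{-k}\min\{1,(m(s)/\tau)^N\}\le C\tau^{-k/\alpha},\qquad s^{-k}\min\{1,m(s)\eta\}\le C\eta^{\min\{1,k/\alpha\}}.$$
It remains to use $\eta\le1/\tau$.

(b) With $N=d+1$, it suffices to show $\tau^{-(d+1)}\le C\eta$. For $0<\delta\le1$, (1.4) gives
$$\ell(t)\le\ell(1)(1+\delta t)+t(2/\delta)^d\eta(t).$$
Take $\delta=(\eta(t)/\eta(1))^{1/(d+1)}$. By (1.4) we have $\delta\ge1/(2t)$, and so $1/\tau(t)\le C\delta$.

(c) For $s<\sigma$ we have $m(s)/\tau\le C(s/\sigma)^a$. Take $N\ge k/a$. ∎

**Remark 2.1.4.** These bounds carry over to initial values. Let $P$ be as in (1.5), with $M_0=1$ and $\nu((t,\infty))\le\eta(t)$. For $x\in D(A)$, comparing Laplace transforms gives
$$T(t)x=e^{-t}x+T_1(t)(1-A)x-\int_{[0,t]}T_1(t-r)N(r)x\,d\nu(r).$$
Splitting the integral at $t/2$, we get for $t\ge1$
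$$\|T(t)(1+A)^{-1}\|\le C\Big(\sup_{r\ge t/2}\|T_1(r)\|+\eta(t)\Big).$$

## 2.2 Characterization of polynomial stability

For integrable memory, decay in turn controls the resolvent.

**Theorem 2.2.1.** *Let $M$ be passive with an integrable memory profile, let $M_0$ be boundedly invertible, and let $k\ge0$. There are $c,C>0$ with the following property. If $s,t\ge1$ and $E_k(t)\le cs^{-k}$, then $\|R(z)\|\le Ct$ for $\operatorname{Re}z>0$ and $|\operatorname{Im}z|\le s$.*

*Proof.* We may assume $\operatorname{Re}z<1$. Let $x\in H$ and $y=R(z)x$. By Corollary 1.2.4, the function $Q(w)=(P(z+w)-P(z))/w$ is bounded on $\mathbb C_{\operatorname{Re}>0}$, uniformly in $z$. So $Q(\partial_0)$ is bounded and causal on $L_2(\mathbb R;H)$.

Choose a smooth $\chi:\mathbb R\to[0,1]$ which vanishes on $(-\infty,-1]$ and equals $1$ on $[-\frac12,\infty)$. For $\theta\ge2t$ put
$$\chi_\theta=\chi(\cdot/\theta),\qquad b=Q(\partial_0)(\chi_\theta'y).$$
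Then $b$ is smooth, supported in $[-\theta,\infty)$, and $|b^{(j)}|_{L_2}\le C\theta^{-1/2}|y|$ for $j\le k$.

We have $(P(w)+A)y=x+(w-z)Q(w-z)y$. Hence $e^{zr}\chi_\theta(r)y$ solves (1) with right-hand side $e^{zr}(\chi_\theta(r)x+b(r))$. Evaluating at time $0$ gives
$$Jy=\int_{-\theta}^0T(-r)J^{-1}e^{zr}\big(\chi_\theta(r)x+b(r)\big)\,dr.$$
Split $b=b_1+b_2$ with $b_2=\chi(\cdot+t)b$.

The function $e^{zr}b_1(r)$ belongs to $C_c^\infty(\mathbb R_{<-t};H)$ and is supported in $[-\theta,0]$. By the Cauchy–Schwarz inequality, its $|\cdot|_{k,1}$-norm is at most $Cs^k|y|$. The function $b_2$ vanishes before $-t-1$, so $|b_2|_{L_1(-\theta,0)}\le C(t/\theta)^{1/2}|y|$. Altogether,
$$|y|\le C_1\big(\theta|x|+s^kE_k(t)|y|+(t/\theta)^{1/2}|y|\big)$$
with $C_1\ge1$. Take $c=1/(4C_1)$ and $\theta=16C_1^2t$. ∎

**Corollary 2.2.2.** *Let $M$ be passive with an integrable memory profile $\eta$, and let $M_0$ be boundedly invertible. Consider the condition*

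*(I) $P(\mathrm is)+A$ is boundedly invertible for all $s\in\mathbb R$.*

*(a) $E_1(t)\to0$ if and only if (I) holds.*

*(b) Let $k\ge1$, $\alpha>0$ and $\eta(t)=O(t^{-k/\alpha})$, which is automatic for $k\le\alpha$. Then $E_k(t)=O(t^{-k/\alpha})$ if and only if (I) holds and $\|R(\mathrm is)\|=O(|s|^\alpha)$ as $|s|\to\infty$.*

*(c) $\|T(t)\|\to0$ if and only if (I) holds and $R$ is bounded on $\mathrm i\mathbb R$. In this case $\|T(t)\|=O(\eta(t))$.*

*Proof.* Here $\tau(t)\ge ct$ and $\eta(t)=O(1/t)$. The "if" parts follow from Lemma 1.1.3, Theorem 2.1.2 and Corollary 2.1.3. For the "only if" parts, Theorem 2.2.1 bounds $R(\varepsilon+\mathrm is)$ uniformly in $\varepsilon>0$. Since $P$ is continuous up to $\mathrm i\mathbb R$, a Neumann series carries the bound to $\varepsilon=0$. ∎

## 2.3 Optimality

We fix a profile $\eta$ and put
$$\zeta(r):=\min\{\eta(r),1,1/r\},\qquad \ell_n:=1+\int_0^n\zeta.$$
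We also fix $0\le\varphi\in C_c^\infty(-1,0)$ with integral $1$.

**Definition.** A *block of size* $n\in\mathbb N$ is a finite-dimensional problem with $P(z)=z+K(z)$, accretive $A$ and memory profile $\eta$, such that for $\operatorname{Re}z>0$,
$$\operatorname{Re}K(z)\ge0,\qquad \|K(z)\|\le2,\qquad \|A\|\le2,\qquad \|R(z)\|\le3n.$$
It *has amplitude $\gamma$ after time $t$* if $|(T*\varphi e)(t')|\ge\gamma$ for some unit vector $e$ and some $t'\ge t$.

**Lemma 2.3.1.** *Let $n,h\ge1$ be integers. There are blocks of size $n$ with*

*(a) amplitude $e^{-4}\min\{1,n\eta(h)\}$ after time $h$;*

*(b) amplitude $e^{-4}$ after time $n\ell_n/12$.*

*Proof.* (a) We use a single echo. Let $H=\mathbb C$, $A=1/n$ and $K(z)=a(1-e^{-hz})$, where $a=\min\{\eta(h),1/n\}$. This is a block of size $n$, and
$$T(t)=\sum_{0\le j\le t/h}\frac{a^j(t-jh)^j}{j!}\,e^{-(a+1/n)(t-jh)}.$$
The term $j=1$ gives $(T*\varphi)(h+n)\ge e^{-4}an$.

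(b) In the block above, the term $j=0$ gives $(T*\varphi)(n)\ge e^{-4}$. This settles the case $\ell_n\le12$.

For $\ell_n>12$ we send the signal through a chain of slow components. Let $\nu$ be the measure on $(0,n]$ with $\nu((r,n])=\zeta(r)$ for almost every $r\in(0,n)$. Its mass is at most $1$. Put
$$p(z)=z+\int(1-e^{-zr})\,d\nu(r).$$
On $H=\mathbb C^{n+2}$, with basis $e_0,\dots,e_{n+1}$, let $V$ be the shift $Ve_j=e_{j+1}$, $Ve_{n+1}=0$. Define
$$W=\operatorname{diag}(\sqrt n,1,\dots,1,\sqrt n),\qquad A=W^{-1}(1-V)W^{-1},\qquad P(z)=\operatorname{diag}(z,p(z),\dots,p(z),z).$$
Then $A$ is accretive, and $\eta$ is a memory profile by Example 1.2.2. We have
$$W(P(z)+A)W=\operatorname{diag}\big(1+nz,\,1+p(z),\dots,1+p(z),\,1+nz\big)-V.$$
All diagonal entries have modulus at least $1$. So all entries of the inverse have modulus at most $1$, and $\|R(z)\|\le\operatorname{tr}W^2=3n$. Moreover,
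$$\langle e_{n+1}|R(z)e_0\rangle=n(1+nz)^{-2}(1+p(z))^{-n}.$$

Now $(1+p)^{-1}=\int_0^\infty e^{-v}e^{-vp}\,dv$ is the Laplace transform of a probability measure, namely a mixture of shifted compound Poisson laws. Its mean is $p'(0)=\ell_n$. Its variance is
$$\ell_n^2+\int r^2\,d\nu=\ell_n^2+2\int_0^nr\zeta(r)\,dr\le\ell_n^2+2n\le6n,$$
because $\ell_n\le2+\log n\le2\sqrt n$.

Hence the last component of $T*\varphi e_0$ is $n$ times a probability density with mean at least $n\ell_n$ and variance at most $9n^2$. By Chebyshev's inequality, this density has mass at least $3/4$ within distance $6n$ of its mean. So the last component is at least $1/16$ at some time $t'\ge n\ell_n-6n\ge n\ell_n/2$. ∎

**Theorem 2.3.2.** *Let $\eta$ be a profile and $\alpha>0$. There are a Hilbert space, an $m$-accretive $A$ and a passive law with $M_0=1$, memory profile $\eta$ and resolvent bound $3s^\alpha$, such that for every $k\ge1$ the following hold.*

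*(a) $E_k(t)\ge c\,\eta(t)$ for $t\ge1$.*

*(b) If $t\eta(t)=O(1)$ or $\ell(t)=O(t\eta(t))$, then $E_k(t)\ge c\,\tau(t)^{-k/\alpha}$ for $t\ge1$. So (2) is attained.*

*(c) If $\eta$ is not integrable, then $\limsup_{t\to\infty}t^{k/\alpha}E_k(t)=\infty$.*

*Proof.* We move each block of size $n$ from Lemma 2.3.1 to the frequency $\lambda=10n^{1/\alpha}$. That is, we replace $K(z)$ by $K(z-\mathrm i\lambda)$ and $A$ by $A-\mathrm i\lambda$. This preserves passivity and the memory profile, and replaces $R(z)$ by $R(z-\mathrm i\lambda)$.

The new resolvent has norm at most $1$ if $|\operatorname{Im}z|\le\lambda/2$, since then $|z-\mathrm i\lambda|\ge5$. Otherwise its norm is at most $3n\le3|\operatorname{Im}z|^\alpha$. So the direct sum of all these blocks has memory profile $\eta$ and resolvent bound $3s^\alpha$.

The source $e^{\mathrm i\lambda r}\varphi(r)e$ has $|\cdot|_{k,1}$-norm at most $Cn^{k/\alpha}$. Therefore, for all $n,h\ge1$,
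$$E_k(h)\ge c\,n^{-k/\alpha}\min\{1,n\eta(h)\},\qquad E_k(n\ell_n/12)\ge c\,n^{-k/\alpha}. \tag{2.6}$$

(a) Use the first inequality with $n=1$ and $h=\lceil t\rceil$.

(b) By (a) it suffices to consider large $t$. If $\ell(t)=O(t\eta(t))$, use the first inequality with $h=\lceil t\rceil$ and $n=\lceil1/\eta(h)\rceil\le C\tau(t)$.

If $t\eta(t)=O(1)$, then $\ell_n\ge c\,\ell(n)$. With $\tau=\tau(t)$ we also have
$$\ell(t)\le\ell(\tau)+C\log(t/\tau)=\ell(\tau)+C\log\ell(t),$$
and thus $\ell(t)\le C\ell(\tau)$. Hence $n=\lceil C'\tau\rceil$ satisfies $n\ell_n/12\ge t$ if $C'$ is large. Now use the second inequality.

(c) By Cauchy condensation, $\sum_j2^j\eta(2^j)$ diverges. Then so does $\sum_j2^j\zeta(2^j)=\sum_j\min\{2^j\eta(2^j),1\}$. Thus $\ell_n\to\infty$, and the second inequality in (2.6) gives the claim. ∎

## 2.4 Notes

The splitting into high and low frequencies in Theorem 2.1.2 follows [4, 12, 21]. The factor $4+w^2$ in Lemma 1.1.3 is the Newman–Korevaar device used in [2]. Lemma 2.1.1 is a weighted relative of Kato's smoothness estimates [17].

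The two terms of (2) have counterparts in renewal theory. Erickson's estimate of the renewal function [14] has the form $t/\int_0^t\eta$, and the two cases after (2.5) correspond to one long jump and many short ones.

The hypothesis of Theorem 2.3.2 (b) covers all integrable profiles and all power laws. For the remaining profiles, such as $t^{-1}\log t$ at infinity, we do not know whether (2) is attained, although (a) and (c) still apply.

# 3 Applications

We apply the results to viscoelastic equations. We then show how the proof adapts to fractional laws and to equations that are not passive.

## 3.1 Integro-differential equations

We consider the following equation, of the type studied in [22, Subsection 1.3.3]:
$$\big(\partial_{0,\rho}(1-Bg\,*)^{-1}+A\big)u=f. \tag{3.1}$$
Here $A$ is $m$-accretive and boundedly invertible, and $B\in L(H)$ is selfadjoint and nonnegative. The kernel $g\ge0$ is bounded and nonincreasing, $\|B\||g|_{L_1}<1$, and $g'\ne0$ on a set of positive measure. We impose no differential inequality on $g$, and $B$ need not commute with $A$.

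Let $\eta\ge g$ be an integrable profile. One exists by Remark 1.2.1. We compare (3.1) with the frictionally damped semigroup $e^{-t(A+B)}$.

**Theorem 3.1.1.** *(a) Let $\alpha\ge1$. Then $E_1(t)=O(t^{-1/\alpha})$ for (3.1) if and only if*
$$\|e^{-t(A+B)}(1+A)^{-1}\|=O(t^{-1/\alpha}). \tag{3.2}$$

*(b) For every $\alpha>0$, (3.2) implies $\|T(t)(1+A)^{-1}\|=O(t^{-1/\alpha}+\eta(t))$.*

*(c) $\|T(t)\|\to0$ if and only if $e^{-t(A+B)}$ is exponentially stable. In this case $\|T(t)\|=O(\eta(t))$.*

*Proof. Passivity.* We have
$$P(z)=z+B^{1/2}Q(z)B^{1/2},\qquad Q(z)=z\hat g(z)(1-\hat g(z)B)^{-1}.$$
Since $z\hat g(z)=\int(1-e^{-zr})\,(-dg)(r)$, the function $Q$ is bounded and continuous on the closed half-plane. By the spectral theorem for $B$,
$$\operatorname{Re}Q(\mathrm is)=\gamma(s)|1-\hat g(\mathrm is)B|^{-2}\ge\gamma(s)/4,$$
where
$$\gamma(s):=\int(1-\cos sr)\,(-dg)(r)\ge\int(1-\cos sr)|g'(r)|\,dr.$$
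By the Poisson formula, $\operatorname{Re}Q\ge0$ in the half-plane. So the law is passive with $M_0=1$. By the Riemann–Lebesgue lemma, $\inf_{|s|\ge s_0}\gamma(s)>0$ for every $s_0>0$.

*Memory.* We have $P(z)-z=\sum_{n\ge1}z\hat g(z)^nB^n$. This is of the form (1.5) with the finite measure $\nu=\sum_n\|B\|^n|d(g^{*n})|$.

For given $t$ and $n$, split $g=g_1+g_2$ with $g_1=g\chi_{(0,t/n]}$. Then $g_1^{*n}$ is supported in $[0,t]$. The difference $g^{*n}-g_1^{*n}$ is a sum of $n$ convolution products, each containing the factor $g_2$. The total variation of $g_2$ is at most $2g(t/n)$. By (1.4),
$$\nu((t,\infty))\le\sum_{n\ge1}2n\|B\|^n|g|_{L_1}^{n-1}g(t/n)\le C\eta(t). \tag{3.3}$$
So $C\eta$ is a memory profile.

*Comparison of resolvents.* Let $X_j=\mathrm is+A+B^{1/2}Q_jB^{1/2}$ with $\operatorname{Re}Q_j\ge c$ and $\|Q_j\|\le C$ for $j=1,2$. Suppose that $X_1$ is boundedly invertible.

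If $X_2u=f$, then $c|B^{1/2}u|^2\le|f||u|$. The same estimate for $X_1^*$ gives $c\|X_1^{-1}B^{1/2}\|^2\le\|X_1^{-1}\|$. From $u=X_1^{-1}f+X_1^{-1}B^{1/2}(Q_1-Q_2)B^{1/2}u$ we get
$$|u|\le\|X_1^{-1}\||f|+C\big(\|X_1^{-1}\||f||u|\big)^{1/2}.$$
Hence $|u|\le C\|X_1^{-1}\||f|$. An $m$-accretive operator which is bounded below is invertible, so $\|X_2^{-1}\|\le C\|X_1^{-1}\|$.

We apply this, in both directions, to $Q(\mathrm is)$ and $1$ for $|s|\ge s_0$. At $s=0$, the operator $P(0)+A=A$ is invertible. So is $A+B$, because $(A+B)u=f$ implies $|B^{1/2}u|^2\le|f||u|$ and $u=A^{-1}(f-Bu)$. By continuity, $P(\mathrm is)+A$ and $\mathrm is+A+B$ are invertible for $|s|\le s_0$ if $s_0$ is small. Thus they are invertible for the same $s\in\mathbb R$, and the norms of their inverses are uniformly comparable.

By Corollary 2.2.2 and Remark 1.1.2, (3.2) is equivalent to $(\mathrm is+A+B)^{-1}$ existing for all $s$ and being $O(|s|^\alpha)$. Exponential stability is equivalent to its boundedness [19]. The assertions now follow from Corollaries 2.1.3 and 2.2.2 and Remark 2.1.4. ∎

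### A wave equation with localized memory

Let $\Omega\subseteq\mathbb R^2$ be a rectangle. Let $0\le b\in L_\infty(\Omega)$ satisfy $b\ge c$ on some nonempty open set. No geometric control condition is assumed. Let $g$ be as above, with $|b|_\infty|g|_{L_1}<1$. We consider
$$w_{tt}-\operatorname{div}\Big(\nabla w-b\int_0^tg(t-r)\nabla w(r)\,dr\Big)=0,\qquad w|_{\partial\Omega}=0.$$

**Proposition 3.1.2.** *If $w(0)\in H^2(\Omega)\cap H_0^1(\Omega)$ and $w_t(0)\in H_0^1(\Omega)$, then*
$$|w_t(t)|_{L_2}^2+|\nabla w(t)|_{L_2}^2=O(1/t).$$

*Proof.* Let $\iota$ be the embedding of $\nabla H_0^1(\Omega)$ into $L_2(\Omega)^2$. On $H=L_2(\Omega)\oplus\nabla H_0^1(\Omega)$ put
$$A=-\begin{pmatrix}0&\operatorname{div}\iota\\ \nabla&0\end{pmatrix},\qquad B=0\oplus\iota^*b\iota.$$
Then $A$ is skew-selfadjoint and invertible, with compact resolvent. The function $(1-Bg\,*)(w_t,\nabla w)$ equals $T(\cdot)(w_t(0),\nabla w(0))$. We show that $\|(\mathrm is+A+B)^{-1}\|=O(s^2)$, using the wave packet argument of [11] (see also [1]).

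Choose a real $\chi\in C_c^\infty(\Omega)$, equal to $1$ on an open set, with $\chi^2\le Cb$. Observability of the Schrödinger equation on rectangles [15, 9] gives
$$|v|\le C\big(|(\Delta+s^2)v|+|\chi v|\big)\qquad(v\in H^2\cap H_0^1,\ s\in\mathbb R).$$
Let $|s|$ be large. Let $\Pi$ be the spectral projection of $A$ for the eigenvalues within $\delta/|s|$ of $-\mathrm is$. If $u=\Pi u$ has second component $\nabla v$, then $|u|\le C|s||v|$ and $|(\Delta+s^2)v|\le3\delta|v|$. For small $\delta$ it follows that $|v|\le C|\chi v|$. Testing $(\Delta+s^2)v$ with $\chi^2v$ gives
$$s^2|\chi v|^2\le2|\chi\nabla v|^2+C|v|^2.$$
Hence $|u|\le C|\chi\nabla v|\le C|B^{1/2}u|$.

Now let $u$ be arbitrary and $(\mathrm is+A+B)u=f$. Then $|B^{1/2}u|^2\le|f||u|$ and $|(1-\Pi)u|\le\delta^{-1}|s||f-Bu|$. Therefore
$$|u|\le C\big(|B^{1/2}u|+|(1-\Pi)u|\big)\le C|s|\big(|f|+(|f||u|)^{1/2}\big),$$
so $|u|\le Cs^2|f|$. The remaining $s$ are covered by compactness of the resolvent, since the gradient of a Dirichlet eigenfunction cannot vanish on an open set.

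Theorem 3.1.1 now gives $\|T(t)(1+A)^{-1}\|=O(t^{-1/2})$. The kernel of $(1-Bg\,*)^{-1}-1$ is integrable, and by (3.3) it is $O(1/t)$. So convolution with it preserves the rate $t^{-1/2}$. ∎

## 3.2 Fractional equations

The effective time describes the worst case. If the law is smooth at high frequencies, the clock is not slowed down. This applies to passive laws of the form $P(z)=zM_0+z^\beta M_\beta+M_1$.

**Proposition 3.2.1.** *Let $M$ be passive and $0<\beta<1$. Suppose that $\|P^{(n)}(z)\|\le C_n(1+|z|^{\beta-n})$ for all $n\ge1$, and that $C_0s^\alpha$ is a resolvent bound. Then*
$$E_k(t)=O\big(t^{-k/\alpha}+t^{-1-\beta}\big).$$

*Proof.* We repeat the proof of Theorem 2.1.2 with $\tau=t$ and $n\ge\max\{2,k/\alpha\}$. Step 1 contributes $O(t^{-k/\alpha})$.

For $|s|\ge1$ all derivatives of $P$ are bounded. So (2.5) is at most $C(\mu/t)^n|R(z)^*Jy||R(z)Jx|/\mu$, and this region contributes $O(t^{-k/\alpha})$.

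For $|s|\le1$ the resolvent is bounded, and the integrand in (2.4) is at most $Ct^{-n}|1/t+\mathrm is|^{\beta-n}$. Its integral is $O(t^{-1-\beta})$. ∎

## 3.3 Equations without passivity

For integrable memory, boundedness of $T$ can replace passivity. In this section $A$ is merely closed and densely defined.

**Proposition 3.3.1.** *Let $P$ be as in (1.5), with $M_0=1$ and $\nu((t,\infty))\le\eta(t)$ for an integrable profile $\eta$. Suppose that $R$ exists on $\mathbb C_{\operatorname{Re}>0}$ and is the Laplace transform of a bounded, strongly continuous family $T$. If $C_0s^\alpha$ is a resolvent bound, then*
$$E_k(t)=O\big(t^{-k/\alpha}+\eta(t)\big)\qquad(k\ne\alpha).$$
*For $k=\alpha$ the same holds with $\eta(t)\log t$ in place of $\eta(t)$.*

*Proof.* Estimate (1.6) follows directly from $r^ne^{-\varepsilon r}\le n\int_0^rv^{n-1}e^{-\varepsilon v}\,dv$. In particular $P'$ is bounded. So only Lemma 2.1.1 needs a substitute.

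Let $|\operatorname{Im}z|\le2^j$ and $\delta=1/m(2^j)$. Since
$$R(z)=\big(1+R(z)(P(z+\delta)-P(z))\big)R(z+\delta),$$
we have $|R(z)x|\le C|R(z+\delta)x|$. By Plancherel's theorem and the boundedness of $T$,
$$\int_{|s|\le2^j}|R(\varepsilon+\mathrm is)x|^2\,ds\le Cm(2^j)|x|^2.$$
The same holds for $R^*$. We now apply Step 2 of the proof of Theorem 2.1.2 on each dyadic band. This bounds $|I_\lambda|$ by
$$C\sum_{2^j\le Ct^{1/\alpha}}2^{-jk}\big((2^{j\alpha}/t)^N+2^{j\alpha}\eta(t)\big).$$
Take $N>k/\alpha$, sum the geometric series, and use $\eta(t)=O(1/t)$. ∎

For $\nu=0$ this is the decay estimate of Borichev and Tomilov [8] for bounded semigroups.

## 3.4 Notes

For localized memory, Gagnon [10] proves exponential decay under geometric control when the kernel satisfies $g\le-cg'$. For completely monotone kernels, Bomisso [6] compares memory with friction when high frequencies are uniformly controlled. Theorem 3.1.1 allows polynomial resolvent growth and requires neither kind of structure on the kernel.

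The papers [6, 7, 10, 13] also estimate the energy stored in the memory. Our results concern the instantaneous energy only. The stored energy depends on the choice of a history space and may decay more slowly.

# Bibliography

[1] N. Anantharaman, M. Léautaud, Sharp polynomial decay rates for the damped wave equation on the torus, *Anal. PDE* 7 (2014).

[2] W. Arendt, C. Batty, Tauberian theorems and stability of one-parameter semigroups, *Trans. Amer. Math. Soc.* 306 (1988).

[3] W. Arendt, J. Prüss, Vector-valued Tauberian theorems and asymptotic behavior of linear Volterra equations, *SIAM J. Math. Anal.* 23 (1992).

[4] C. Batty, R. Chill, Y. Tomilov, Fine scales of decay of operator semigroups, *J. Eur. Math. Soc.* 18 (2016).

[5] C. Batty, T. Duyckaerts, Non-uniform stability for bounded semi-groups on Banach spaces, *J. Evol. Equ.* 8 (2008).

[6] G. J.-M. Bomisso, Two-sided decay transfer and saturation in abstract second-order systems with completely monotone memory, arXiv:2612.06522.

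[7] G. J.-M. Bomisso, Two-sided weighted-history transfer for abstract systems with infinite memory, arXiv:2611.31625.

[8] A. Borichev, Y. Tomilov, Optimal polynomial decay of functions and operator semigroups, *Math. Ann.* 347 (2010).

[9] N. Burq, M. Zworski, Geometric control in the presence of a black box, *J. Amer. Math. Soc.* 17 (2004).

[10] L. Gagnon, Note on the exponential stability of the viscoelastic wave equation, arXiv:2610.06281.

[11] R. Chill, L. Paunonen, D. Seifert, R. Stahn, Y. Tomilov, Nonuniform stability of damped contraction semigroups, *Anal. PDE* 16 (2023).

[12] R. Chill, D. Seifert, Quantified versions of Ingham's theorem, *Bull. Lond. Math. Soc.* 48 (2016).

[13] M. Conti, V. Pata, General decay properties of abstract linear viscoelasticity, *Z. Angew. Math. Phys.* 71 (2020).

[14] K. B. Erickson, The strong law of large numbers when the mean is undefined, *Trans. Amer. Math. Soc.* 185 (1973).

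[15] S. Jaffard, Contrôle interne exact des vibrations d'une plaque rectangulaire, *Portugal. Math.* 47 (1990).

[16] K.-P. Jin, J. Liang, T.-J. Xiao, Coupled second order evolution equations with fading memory: optimal energy decay rate, *J. Differential Equations* 257 (2014).

[17] T. Kato, Wave operators and similarity for some non-selfadjoint operators, *Math. Ann.* 162 (1966).

[18] R. Picard, A structural observation for linear material laws in classical mathematical physics, *Math. Methods Appl. Sci.* 32 (2009).

[19] J. Prüss, On the spectrum of $C_0$-semigroups, *Trans. Amer. Math. Soc.* 284 (1984).

[20] J. Prüss, Decay properties for the solutions of a partial differential equation with memory, *Arch. Math.* 92 (2009).

[21] J. Rozendaal, D. Seifert, R. Stahn, Optimal rates of decay for operator semigroups on Hilbert spaces, *Adv. Math.* 346 (2019).

[22] S. Trostorff, *Exponential Stability and Initial Value Problems for Evolutionary Equations*, arXiv:1707.00429.
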